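\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rc}{\check R}
\newcommand{\Dc}{\check\Delta}
\newcommand{\Lc}{\check L}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\renewcommand{\setminus}{\smallsetminus}

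\title{A Lusztig Formula for Matroidal Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Braden and Mautner~\cite{BM} attach to a weighted matroid $M$ two Ringel dual quasi-hereditary $k$-algebras $R(M)$ and $\Rc(M)$. In this article we prove a translation principle for the decomposition numbers of $\Rc(M)$, when $M$ is realizable modulo $p^2$ and $p$ exceeds its rank. If $M$ is also realizable over $\C$ and $p$ exceeds an explicit bound, we identify these numbers with composition multiplicities of \emph{complex} perverse sheaves on a hyperplane arrangement. The realizability hypotheses hold for the matroid of every unimodular hypertoric variety.

The method also compares modular and quantum characters for all symmetrizable Kac--Moody algebras. We begin with the background, and then state the results and indicate where they are proved.

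\subsection{Background and motivation}
Three theorems describe how the simple characters of a reductive group vary with the weight and the characteristic. Jantzen's translation principle says that the multiplicities are controlled by alcove geometry~\cite{Jan}. Andersen--Jantzen--Soergel~\cite{AJS} proved that for large $p$ the restricted characters are those of the quantum group at a $p$th root of unity, and hence are given by Lusztig's formula; Fiebig~\cite{Fie} made the bound explicit. Finally, Williamson~\cite{Wil} showed that the exceptional primes grow at least exponentially with the rank.

When $M$ is regular of rank $r$, modules over $\Rc(M)$ with all weights $1$ are torus-equivariant perverse sheaves with coefficients in $k$ on a hypertoric variety of dimension $2r$~\cite{BMHyper}. This category was introduced as a relative of the polynomial representations of $GL_n$, with the hope that it would be more tractable. The paper~\cite{BM} decides when it is semisimple, and asks for a description of the dimensions of the simple $\Rc(M)$-modules and the tilting $R(M)$-modules. Mautner~\cite{Mau} has related the case of finite projective geometries to the Steinberg representation. Eberhardt--Mautner~\cite{EM} study a $q$-deformation of the relevant Gram matrices. Our aim is to prove counterparts of all three theorems above.

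\subsection{Summary and outline}
Let $M$ be a matroid of rank $r$ on a set $I$. Let $b\in\Z^I$ have no coordinate divisible by $p$, and use its reduction modulo $p$ as the weight function. The standard and simple $\Rc(M)$-modules $\Dc(E)$ and $\Lc(E)$ are indexed by the coloop-free flats $E$.

We call $J\subset I$ a \emph{root} if it is a singleton, or if $J=F\setminus E$ for coloop-free flats $E\subsetneq F$ with $M(F)/E$ connected. Here $M(F)$ is the restriction to $F$. Put $b_J=\sum_{i\in J}b_i$. By~\cite{BM}, the algebra is semisimple exactly when $p\nmid b_J$ for all roots $J$.

\begin{theorem}\label{thm:translation}
Suppose that $M$ is realizable over the Witt ring $W_2(k)$ and that $p>r$. Two weight vectors $b,b'$ give the same simple characters and the same decomposition numbers for $\Rc(M)$ if either of the following holds.
\begin{enumerate}
\item For each root $J$, the numbers $b_J/p$ and $b'_J/p$ have the same floor and the same ceiling.
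\item For each root $J$, either $b_J=b'_J=0$, or $p$ divides neither $b_J$ nor $b'_J$.
\end{enumerate}
\end{theorem}

Let $\Sigma$ be the set of roots with $p\mid b_J$, viewed as $0/1$ vectors. If $\Z^I/\Z\Sigma$ has no $p$-torsion, then $b$ can be changed modulo $p$ so as to vanish on $\Sigma$. In that case part (2) says that the decomposition matrix depends only on $p$ and $\Sigma$. Behind both parts is a character formula, Theorem~\ref{thm:hodge}, valid for every $p>r$.

Now suppose that $M$ is realized by linear forms $f_i$ on $V=\C^r$. For a flat $E$, let $V_E$ be the common zero set of the $f_i$ with $i\in E$. Let $j_E\colon U_E\to V$ be the inclusion of the part of $V_E$ where no other $f_i$ vanishes. The branches of $\prod_{i\notin E}f_i^{b_i/p}$ span a complex local system $\cL_E$ on $U_E$. Write $P_E=j_{E!}\cL_E[\dim V_E]$, a perverse sheaf, and let $\IC_E$ be its simple quotient.

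\begin{theorem}\label{thm:lusztig}
Suppose that $M$ is realizable over $\C$ and over $W_2(k)$, and has at most $n$ flats of rank one. If $p>2^{8^n}$, then for all weights and all coloop-free flats $E,F$,
\begin{equation}\label{eq:lusztig}
[\Dc(E):\Lc(F)]=[P_E:\IC_F].
\end{equation}
\end{theorem}

A matroid realizable over $\C$ is realizable over $W_2(k)$ for almost all $p$. A regular matroid is realizable over every ring, and one may take $n=r(r+1)/2$ by~\cite{Hel}. So a single bound serves for all unimodular hypertoric varieties of a given dimension. By Ringel duality, \eqref{eq:lusztig} also gives the multiplicities of standard modules in the indecomposable tilting $R(M)$-modules.

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with symmetrizing integers $d_j$, and let $\lambda$ be an integral weight. Denote by $L_p(\lambda)$ the simple highest weight module for its hyperalgebra over $k$. Denote by $L_\zeta(\lambda)$ the one for its quantum group at a primitive complex $p$th root of unity.

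\begin{theorem}\label{thm:KM}
Let $N\ge1$ and $n=N(N+1)/2$. If $p>2^{8^n}$ and $p$ divides no $d_j$, then
\[\dim L_p(\lambda)_{\lambda-\nu}=\dim L_\zeta(\lambda)_{\lambda-\nu}\]
whenever $\nu$ is a sum of at most $N$ simple roots.
\end{theorem}

The bound is independent of $\mathfrak g$ and $\lambda$. The same comparison carries Williamson's examples over to hypertoric varieties.

\begin{theorem}\label{thm:explosion}
There is a constant $c>1$ such that, for all large $r$, formula~\eqref{eq:lusztig} fails for some graphic matroid of rank at most $r$, with all weights $1$, at some prime $p>c^{r^{1/3}}$.
\end{theorem}

Section~\ref{sec:setup} recalls that the characters are ranks of the contravariant form of Schechtman--Varchenko~\cite{SV} and Brylawski--Varchenko~\cite{BV}. In Section~\ref{sec:log} we realize this form, in any characteristic, as a map between logarithmic de Rham cohomology groups. In Section~\ref{sec:cartier} we use Cartier descent and the theorem of Deligne--Illusie~\cite{DI} to trade the connection for a line bundle which sees only the position of $b/p$ relative to the walls. This proves Theorem~\ref{thm:translation}. Over $\C$ the same line bundle computes the cohomology of the local system, which leads to Theorem~\ref{thm:lusztig} in Section~\ref{sec:local}. The last two theorems are proved in Section~\ref{sec:KM}.

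Several of the ingredients have a history. The link between the contravariant form and intermediate extensions, for small complex weights, is due to Khoroshkin--Varchenko~\cite{KV}. Our use of rounded divisors follows Esnault--Viehweg~\cite{EV} and Hara~\cite{Hara}, and the decomposition of unitary characters into polytopes appears in Budur~\cite{Bud}. Comparing Hodge numbers along a Frobenius orbit is an idea of Deligne--Illusie, applied to jump loci by Pink--Roessler~\cite{PR}. Cohen--Orlik~\cite{CO} bound the cohomology of local systems of finite order by modular Orlik--Solomon cohomology.

We do not treat $p\le r$, and our formulas are not enumerative. The request in~\cite{BM} for objects counted by these dimensions is therefore not answered here.

\section{Combinatorial setup}\label{sec:setup}

\subsection{The contravariant form}
Let $M$ be loopless of rank $r$. Its Orlik--Solomon algebra $A^\bullet(M)$ is the quotient of the exterior algebra of $\Z^I$ by the ideal generated by the elements $\partial e_T$ with $T$ dependent. Here $\partial$ is the derivation with $\partial e_i=1$. We write $\omega_T$ for the image of $e_T$, and $\bar A^\bullet(M)=\partial A^\bullet(M)$ for the reduced algebra. The group $A^r(M)$ is free of rank $\mu^+(M)$, the unsigned M\"obius invariant. The Euler characteristic of $\bar A^\bullet(M)$ is $(-1)^{r-1}\beta(M)$, where Crapo's invariant $\beta(M)$ is nonzero exactly when $M$ is connected.

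The flag space $\Fl(M)=\operatorname{Hom}(A^r(M),\Z)$ is spanned by functionals attached to complete flags of flats. These take the values $0,\pm1$ on each $\omega_B$~\cite{BV}. For weights $a_i$ in a commutative ring $\Lambda$, now allowed to vanish, the contravariant form is the map
\[S_a\colon\Fl(M)\otimes\Lambda\to A^r(M)\otimes\Lambda,\qquad
S_a(u)=\sum_{B}a^B\,u(\omega_B)\,\omega_B.\]
The sum is over bases, and $a^B=\prod_{i\in B}a_i$. By~\cite[Theorem 4.16]{BV},
\begin{equation}\label{eq:det}
\det S_a=\pm\prod_{F}a_F^{\,\beta(M(F))\,\mu^+(M/F)},
\end{equation}
where $F$ runs over the connected flats. Connected flats are always understood to be nonempty.

For $b\in\Z^I$, let $\rho_p(M,b)$ and $\rho_0(M,b)$ be the ranks of $S_b$ over $\F_p$ and over $\Q$. They are multiplicative in direct sums. They do not change if a parallel class is replaced by one element carrying its total weight.

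\subsection{Characters}
An $\Rc(M)$-module has one weight space for each coloop-free flat $G$. By~\cite[Sections 2, 4 and 5]{BM}, the $G$-weight space of $\Dc(E)$ vanishes unless $E\subset G$, and in that case
\begin{equation}\label{eq:char}
\dim\Dc(E)_G=\mu^+(M(G)/E),\qquad \dim\Lc(E)_G=\rho_p(M(G)/E,b).
\end{equation}
Both matrices are unitriangular, so they determine the decomposition numbers.

\subsection{Realizations}
A \emph{realization} of $M$ over a ring $\Lambda$ is a family of linear forms $f_i$ on $\Lambda^r$ such that, for every $J\subset I$, the forms indexed by $J$ span a direct summand whose rank is the rank of $J$ in $M$. Realizability passes to minors.

\section{The contravariant form and logarithmic forms}\label{sec:log}

In this section $k$ may have any characteristic. Let $M$ be simple of rank $r\ge1$, realized by forms $f_i$ on $V=k^r$.

\subsection{The wonderful model}
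Choose a linear form $\ell$ which does not vanish identically on any nonzero $V_F$. Let $\bar V$ be the projective closure of $V$, with hyperplane at infinity $H_\infty$, and let $H_0$ be the closure of $\{\ell=1\}$.

Blow up the closures of the $V_F$, for $F$ connected, in order of increasing dimension. The result $Y$ is the minimal wonderful model~\cite{DCP} of the arrangement enlarged by $H_0$ and $H_\infty$. Its boundary is the simple normal crossings divisor
\[D=D_M+H_0+H_\infty,\qquad D_M=\sum_{F\text{ connected}}D_F,\]
and $\dv f_i=\sum_{F\ni i}D_F-H_\infty$. The construction works with any building set of flats in place of the connected ones. It also works for realizations over a ring, and then gives a smooth projective scheme with a relative normal crossings divisor.

By~\cite{DCP} there is a product decomposition, compatible with the boundaries,
\begin{equation}\label{eq:product}
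D_F\cong W_F\times Y_F.
\end{equation}
Here $W_F$ is the minimal wonderful model of the arrangement $M(F)$ in $\mathbb P(V/V_F)$. The factor $Y_F$ is a variety of the same kind as $Y$, built from $M/F$ on $V_F$ using the induced building set. It is a point if $F=I$.

For a divisor $\Theta$ supported on $D$, we abbreviate
\[\Omega^i(\Theta)=\Omega^i_Y(\log D)\otimes\cO(\Theta),\]
and regard this as a sheaf of rational forms.

We use the following result, which over $\C$ goes back to~\cite{ESV}.

\begin{lemma}[{\cite[Theorem A]{Liu}}]\label{lem:liu}
Let $W$ be a wonderful model of an essential projective arrangement over a field, with boundary $\partial W$. The sheaves $\Omega^i_W(\log\partial W)$ have no higher cohomology, and $\omega_i\mapsto d\log f_i$ identifies the reduced Orlik--Solomon algebra with their global sections.
\end{lemma}

It suffices to know this for the maximal building set. Indeed, the maximal model is obtained from any other by blowing up boundary strata. Under such a blow-up $\pi$, logarithmic forms pull back isomorphically and $R\pi_*\cO=\cO$.

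\begin{lemma}\label{lem:concentrated}
For any building set, the following hold.
\begin{enumerate}
\item $H^j(Y,\Omega^i(-H_0))$ is $A^r(M)\otimes k$ for $(i,j)=(r,0)$, and is zero otherwise.
\item $H^j(Y,\Omega^i(-H_0-D_M))$ has dimension $\mu^+(M)$ for $(i,j)=(0,r)$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D'=D-H_0$ and consider the exact sequence
\[0\to\Omega^i(-H_0)\to\Omega^i_Y(\log D')\to\Omega^i_{H_0}(\log D'|_{H_0})\to0.\]
Lemma~\ref{lem:liu} applies to the last two terms. Their sections form the Orlik--Solomon algebras of the arrangement in $V$ and of its generic affine slice $\{\ell=1\}$. The second algebra is the quotient of the first by its part of degree $r$. This proves (1).

The projective transformation $x\mapsto x/(\ell(x)-1)$ preserves the arrangement and exchanges $H_0$ with $H_\infty$. So the dimensions in (1) are the same for $\Omega^{r-i}(-H_\infty)$. This sheaf is Serre dual to $\Omega^i(-H_0-D_M)$, which proves (2).
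\end{proof}

\subsection{The complexes $C^!$ and $C^*$}
For a $k$-algebra $\Lambda$ and $a\in\Lambda^I$, put $\omega_a=\sum_i a_i\,d\log f_i$. Then $\nabla=d+\omega_a\wedge$ is a differential on each $\Omega^\bullet(\Theta)\otimes\Lambda$. The next lemma is standard~\cite[\S2]{EV}, and holds for any normal crossings pair.

\begin{lemma}\label{lem:homotopy}
Let $Z$ be a component of $D$, with multiplicity $m$ in $\Theta$, and let $c$ be the residue of $\omega_a$ along $Z$. Multiplication by $c-m$ is homotopic to zero on $(\Omega^\bullet(\Theta)/\Omega^\bullet(\Theta-Z))\otimes\Lambda$.
\end{lemma}

\begin{proof}
If $y$ is a local equation of $Z$, then $y\partial_y$ is a well-defined section of $T_Y(-\log D)|_Z$. Contraction $\iota$ with it satisfies $\iota\nabla+\nabla\iota=c-m$ on the quotient, by Cartan's formula.
\end{proof}

\begin{definition}
Let $C^*_a=\Omega^\bullet(-H_0)\otimes\Lambda$ and $C^!_a=\Omega^\bullet(-H_0-D_M)\otimes\Lambda$, with differential $\nabla$.
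\end{definition}

By Lemma~\ref{lem:concentrated}, both complexes have hypercohomology only in degree $r$. It is free of rank $\mu^+(M)$ and commutes with change of $\Lambda$. The inclusion induces a map
\[\varphi_a\colon\HH^r(C^!_a)\to\HH^r(C^*_a)=A^r(M)\otimes\Lambda.\]

\begin{proposition}\label{prop:image}
For all $\Lambda$ and $a$, the maps $\varphi_a$ and $S_a$ have the same image.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:image}}
We may assume that $\Lambda$ is the polynomial ring in the $a_i$, and we drop the subscript $a$. The residue of $\omega_a$ along $D_F$ is $a_F$. By Lemma~\ref{lem:homotopy} and~\eqref{eq:det}, both maps become isomorphisms when all the $a_F$ are inverted. Their images are therefore free, and so each is the intersection of its localizations at primes of height one. It remains to compare them at $\fp=(a_F)$ for a connected flat $F$.

Let $s$ be the rank of $F$, and let $K$ be the residue field of $\Lambda_\fp$. The elements $a_G$ with $G\ne F$ are units in $\Lambda_\fp$. Since $a_F=0$ in $K$, the element $\theta=\sum_{i\in F}a_i\omega_i$ lies in $\bar A^1(M(F))_K$. Set
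\[Q=\frac{\bar A^{s-1}(M(F))_K}{\theta\wedge\bar A^{s-2}(M(F))_K}\otimes_K A^{r-s}(M/F)_K.\]

\begin{lemma}\label{lem:Q}
The space $Q$ has dimension $\beta(M(F))\,\mu^+(M/F)$. There is a surjection $\res\colon A^r(M)\otimes\Lambda_\fp\to Q$ with kernel $\im\varphi_\fp$. It sends $\omega_B$ to zero if $|B\cap F|<s$, and it sends $\omega_{B'}\wedge\omega_{B''}$ to $\partial\omega_{B'}\otimes\omega_{B''}$ if $B'$ and $B''$ are bases of $M(F)$ and $M/F$.
\end{lemma}

\begin{proof}
Consider the logarithmic complex of $W_F$ over $K$, with differential $d+\theta$. By Lemma~\ref{lem:liu}, its hypercohomology is the cohomology of $(\bar A^\bullet(M(F))_K,\theta\wedge)$, which lies in degrees at most $s-1$. All the residues of $\theta$ are nonzero, so by Lemma~\ref{lem:homotopy} we may twist by $-\partial W_F$ without changing it. After this twist it lies in degrees at least $s-1$, by Lemma~\ref{lem:liu} and Serre duality. Hence it is concentrated in degree $s-1$ and has dimension $\beta(M(F))$. This gives $\dim Q$.

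Over $\Lambda_\fp$, the inclusion of $C^!$ in $C^*(-D_F)$ is a quasi-isomorphism. As $\HH^{r+1}(C^!)=0$, the cokernel of $\varphi_\fp$ is $\HH^r(C^*|_{D_F})$. This module is killed by $a_F$, by Lemma~\ref{lem:homotopy}. So the cokernel is unchanged by passing to $K$, where for the same reason it equals $\HH^r(C^*_K|_{D_F})$.

Over $K$ the form $\omega_a$ has no residue along $D_F$. Taking residues therefore gives an exact sequence of complexes
\[0\to C'\to C^*_K|_{D_F}\to C'[-1]\to0.\]
Under~\eqref{eq:product}, the complex $C'$ is the external product of the complex on $W_F$ just considered and the complex $C^*$ on $Y_F$. By the K\"unneth formula, its only hypercohomology is $Q$, in degree $r-1$. Thus the residue along $D_F$ identifies the cokernel of $\varphi_\fp$ with $Q$.

Near a general point of $D_F=\{y=0\}$ we have $f_i=yg_i$ for $i\in F$, where the $g_i$ and the remaining $f_i$ are units. The stated formulas follow, since a product of more than $r-s$ one-forms on $V_F$ vanishes.
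\end{proof}

\begin{lemma}\label{lem:resS}
We have $\res\circ S=0$.
\end{lemma}

\begin{proof}
Take $u\in\Fl(M)$. Then $\res S(u)$ is the class of $\sum_{B''}a^{B''}\,\partial x_{B''}\otimes\omega_{B''}$, where
\[x_{B''}=\sum_{B'\subset F,\ |B'|=s}a^{B'}u(\omega_{B'}\wedge\omega_{B''})\,e_{B'}\ \in\ {\textstyle\bigwedge^s}K^F.\]
Fix $B''$ and write $x=x_{B''}$. If $F$ is a singleton then $x=0$, because $a_F=0$. Otherwise $\tilde\theta=\sum_{i\in F}a_ie_i$ is nonzero, and
\[\tilde\theta\wedge x=\sum_{T\subset F,\ |T|=s+1}a^T\,u(\partial\omega_T\wedge\omega_{B''})\,e_T=0,\]
since each such $T$ is dependent. Hence $x=\tilde\theta\wedge z$ for some $z$. Then $\partial x=a_Fz-\tilde\theta\wedge\partial z=-\tilde\theta\wedge\partial z$, which contributes zero to $Q$.
\end{proof}

The two lemmas give $\im S_\fp\subset\im\varphi_\fp$. By~\eqref{eq:det} and Lemma~\ref{lem:Q}, both submodules have colength $\beta(M(F))\mu^+(M/F)$. So they are equal, and Proposition~\ref{prop:image} is proved. \qed

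\section{Computing characters by Cartier descent}\label{sec:cartier}

We keep the notation of Section~\ref{sec:log}.

\subsection{Facets}
Let $\cC$ consist of the connected flats together with $I$. Two points $\alpha,\alpha'\in\R^I$ lie in the same \emph{facet} if $\alpha_F$ and $\alpha'_F$ have the same floor and ceiling for all $F\in\cC$. Put
\[\dv\alpha=\sum_i\alpha_i\dv f_i=\sum_F\alpha_FD_F-\alpha_IH_\infty.\]
For sufficiently small $\epsilon>0$, define
\[\Theta^*_\alpha=\lfloor-\dv\alpha-\epsilon H_0\rfloor,\qquad
\Theta^!_\alpha=\lfloor-\dv\alpha-\epsilon(H_0+D_M)\rfloor.\]

\begin{definition}
Consider the three graded sheaves
\[\mathcal E^!_\alpha=\Omega^\bullet(\Theta^!_\alpha),\qquad
\mathcal E^*_\alpha=\Omega^\bullet(\Theta^*_\alpha),\qquad
\mathcal E^\partial_\alpha=\mathcal E^*_\alpha/\mathcal E^!_\alpha.\]
For $?\in\{!,*,\partial\}$, let $h^?_k(\alpha)$ be the total dimension of the coherent cohomology of $\mathcal E^?_\alpha$, taken with no differential. Let $\eta_k(\alpha)$ be the rank of the natural map
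\[\bigoplus_{i,j}H^j(Y,\Omega^i(\Theta^!_\alpha))\to\bigoplus_{i,j}H^j(Y,\Omega^i(\Theta^*_\alpha)).\]
\end{definition}

The long exact sequence gives
\begin{equation}\label{eq:half}
2\eta_k=h^!_k+h^*_k-h^\partial_k.
\end{equation}
The same identity computes the total rank of the map on hypercohomology induced by any inclusion of complexes.

These functions are constant on facets. For $c\in\Z^I$, multiplication by $f^c=\prod f_i^{c_i}$ is an isomorphism
\begin{equation}\label{eq:gauge}
(\mathcal E^?_\alpha,\,d+\omega_c)\xrightarrow{\ \sim\ }(\mathcal E^?_{\alpha+c},\,d).
\end{equation}
It is $\cO_Y$-linear, so the functions are also invariant under $\Z^I$.

\subsection{A character formula}
In this subsection $k$ has characteristic $p>r$, and the realization lifts to $W_2(k)$. Lifting $\ell$ arbitrarily, we obtain a lift of $(Y,D)$. Let $\mathrm{Fr}\colon Y\to Y'$ be the relative Frobenius. The logarithmic Deligne--Illusie theorem (\cite[4.2]{DI}, \cite[\S10]{EV}) then gives an isomorphism
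\begin{equation}\label{eq:DI}
\mathrm{Fr}_*(\Omega^\bullet_Y(\log D),d)\cong\bigoplus_i\Omega^i_{Y'}(\log D_{Y'})[-i]
\end{equation}
in the derived category of $\cO_{Y'}$-modules.

\begin{proposition}\label{prop:descent}
For every $\alpha\in\R^I$ and $?\in\{!,*,\partial\}$, the hypercohomology of $(\mathcal E^?_{p\alpha},d)$ has total dimension $h^?_k(\alpha)$.
\end{proposition}

\begin{proof}
For $?\in\{!,*\}$ we have $\lfloor\Theta^?_{p\alpha}/p\rfloor=\Theta^?_\alpha$. So one can descend from $\Theta^?_{p\alpha}$ to $p\Theta^?_\alpha$ by subtracting one component at a time, each of which has multiplicity prime to $p$ at that step. By Lemma~\ref{lem:homotopy} with $a=0$, the inclusions
\[(\Omega^\bullet(p\Theta^?_\alpha),d)\subset(\mathcal E^?_{p\alpha},d)\]
are quasi-isomorphisms. They commute with the maps from $!$ to $*$.

By the projection formula, $\mathrm{Fr}_*\Omega^\bullet(p\Theta^?_\alpha)$ is the left side of~\eqref{eq:DI} tensored with the line bundle $\cO(\Theta^?_\alpha)$ on $Y'$. Tensoring~\eqref{eq:DI} with these two line bundles, and with the cone of the inclusion of one in the other, proves the three cases.
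\end{proof}

\begin{theorem}\label{thm:hodge}
For every $b\in\Z^I$ we have $\rho_p(M,b)=\eta_k(b/p)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:image}, $\rho_p(M,b)$ is the rank of the map on hypercohomology induced by $C^!_b\subset C^*_b$. By~\eqref{eq:gauge} with $\alpha=0$, this inclusion is isomorphic to $(\mathcal E^!_b,d)\subset(\mathcal E^*_b,d)$. Now apply Proposition~\ref{prop:descent} to $\alpha=b/p$ and use~\eqref{eq:half}.
\end{proof}

The same proposition lets us cross walls. For $\Sigma\subset\cC$, put
\begin{align*}
X_\Sigma&=\{\alpha\in\R^I\mid\alpha_F=0\text{ for }F\in\Sigma\},\\
X^\circ_\Sigma&=\{\alpha\in X_\Sigma\mid\alpha_F\notin\Z\text{ for }F\in\cC\setminus\Sigma\}.
\end{align*}

\begin{proposition}\label{prop:constant}
The function $\eta_k$ is constant on $X^\circ_\Sigma$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:descent} and the Hodge--de Rham spectral sequence give
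\[h^?_k(\alpha)\le h^?_k(p\alpha)\qquad\text{for all }\alpha\in\R^I.\]
Take $\alpha,\alpha'\in X^\circ_\Sigma$. Some ball $O\subset X_\Sigma$ around $\alpha$ lies in the facet of $\alpha$. Since $X_\Sigma\cap\Z^I$ is a full lattice in $X_\Sigma$, the ball $p^mO$ meets $\alpha'+\Z^I$ for large $m$. It follows that $h^?_k(\alpha)\le h^?_k(\alpha')$. By symmetry equality holds, and we conclude by~\eqref{eq:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:translation}}
Here $M$ need not be simple. Let $E\subsetneq G$ be coloop-free flats. A connected flat of $M(G)/E$ has the form $F\setminus E$ with $F$ a flat of $M$. If it has at least two elements, then neither $M(F)/E$ nor $M(E)$ has a coloop, so $F$ is coloop-free. Thus every connected flat of $M(G)/E$ is a root.

Let $M'$ be the simplification of a connected component of $M(G)/E$, with the weights induced by $b$ and $b'$. It is realizable over $W_2(k)$, it has rank less than $p$, and every member of its set $\cC$ comes from a root. In case (1), the points $b/p$ and $b'/p$ lie in one facet for $M'$. In case (2), they lie in one set $X^\circ_\Sigma$. So $\rho_p(M',b)=\rho_p(M',b')$ by Theorem~\ref{thm:hodge} and Proposition~\ref{prop:constant}. Multiplying over the components and applying~\eqref{eq:char} completes the proof. \qed

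\section{Connection to local systems}\label{sec:local}

Until Section~\ref{sec:proof}, $M$ is simple of rank $r\ge1$ and is realized on $V=\C^r$.

\subsection{Vanishing cycles}
For a perverse sheaf $P$ on $V$, constructible with respect to the strata $U_F$, put
\[\Phi(P)=\HH^0(V,\{\ell=1\};P).\]
The strata are conic, and the origin is the only stratified critical point of $\ell$. So this relative cohomology is the space of vanishing cycles of $\ell$ at the origin. It vanishes in all other degrees, and $\Phi$ is exact.

For $\alpha\in\Q^I$, let $\cL_\alpha$ be the local system spanned by $\prod f_i^{\alpha_i}$ on the complement $j\colon U\to V$ of the arrangement.

\begin{proposition}\label{prop:complex}
\leavevmode
\begin{enumerate}
\item The function $\eta_\C$ is constant on each $X^\circ_\Sigma$.
\item If $c\in\Z^I$, then $\rho_0(M,c)=\eta_\C(c/q)$ for all large primes $q$.
\item If $\alpha\in\Q^I$, then $\eta_\C(\alpha)=\dim\Phi(\IC(\cL_\alpha))$.
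\end{enumerate}
\end{proposition}

\begin{proof}
Spread out the realization, the form $\ell$ and the pair $(Y,D)$ over a finitely generated subring $\Lambda\subset\C$ which is smooth over $\Z$. There are finitely many facets modulo $\Z^I$. After localizing $\Lambda$, we may therefore assume that the coherent cohomology of every $\mathcal E^?_\alpha$ is free over $\Lambda$.

Let $\kappa$ be the algebraic closure of a finite residue field of $\Lambda$. Then $h^?_\kappa=h^?_\C$ by base change. The realization over $\kappa$ lifts to $W_2(\kappa)$ by smoothness, and every large prime is the characteristic of some $\kappa$. So (1) and (2) follow from Proposition~\ref{prop:constant} and Theorem~\ref{thm:hodge}.

For (3), let $m$ be a common denominator of the $\alpha_i$, and put $K^?=(\mathcal E^?_\alpha,d-\omega_\alpha)$. Localize $\Lambda$ further so that $m$ is invertible and the three complexes $K^?$ have free hypercohomology. Choose $\kappa$ of characteristic $q>r$ with $q\equiv1\pmod m$. The vector $c=(q-1)\alpha$ is integral and equals $-\alpha$ in $\kappa^I$. By~\eqref{eq:gauge}, $K^?_\kappa\cong(\mathcal E^?_{q\alpha},d)$. Proposition~\ref{prop:descent} now shows that $\HH^\bullet(K^?)$ has dimension $h^?_\C(\alpha)$, over $\kappa$ and hence over $\C$. By~\eqref{eq:half}, $\eta_\C(\alpha)$ is the rank of
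\begin{equation}\label{eq:K}
\HH^\bullet(K^!_\C)\to\HH^\bullet(K^*_\C).
\end{equation}

The horizontal sections of $d-\omega_\alpha$ form $\cL_\alpha$. On $\cO(\Theta^*_\alpha)$, the residues of this connection are $1$ along $H_0$ and lie in $[0,1)$ along the other components. On $\cO(\Theta^!_\alpha)$, they lie in $(0,1]$ along $H_0+D_M$ and in $[0,1)$ along $H_\infty$. A logarithmic de Rham complex computes the extension by zero across components with residue in $(0,1]$, and the derived direct image across components with residue in $[0,1)$. This is the comparison theorem of~\cite{Del}; the mixed case reduces locally to one variable by the K\"unneth formula.

The map $Y\setminus H_\infty\to V$ is proper and is an isomorphism over $U$. Hence~\eqref{eq:K} is the natural map $\Phi(j_!\cL_\alpha[r])\to\Phi(Rj_*\cL_\alpha[r])$. Its image is $\Phi(\IC(\cL_\alpha))$, because $\Phi$ is exact.
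\end{proof}

\subsection{Large primes}

\begin{theorem}\label{thm:rank}
Suppose that $M$ has at most $n$ elements and is also realizable over $W_2(k)$. If $p>2^{8^n}$, then for every $b\in\Z^I$,
\begin{equation}\label{eq:rank}
\rho_p(M,b)=\dim\Phi(\IC(\cL_{b/p})).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Sigma=\{F\in\cC\mid p\text{ divides }b_F\}$. The minors of its incidence matrix have absolute value at most $n^{n/2}<p$, so $\Z^I/\Z\Sigma$ has no $p$-torsion. Both sides of~\eqref{eq:rank} depend only on $b$ modulo $p$. We may thus assume that $b\in X_\Sigma$, and then $b/p\in X^\circ_\Sigma$.

We next replace $b$ by a small vector. By Cramer's rule, $X_\Sigma$ is spanned by at most $n$ integer vectors with entries bounded by $n^{n/2}$. There are fewer than $2^n$ members $F$ of $\cC\setminus\Sigma$, and each of the corresponding linear forms is nonzero on $X_\Sigma$. So some combination $c$ of these vectors, with coefficients in $\{0,\dots,2^n\}$, has $c_F\ne0$ for all such $F$. It satisfies
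\[|c_i|\le n\,2^n\,n^{n/2}\le2^{n^2}.\]
In particular $|c_F|<p$, and $c/q\in X^\circ_\Sigma$ for every $q\ge p$.

Consider the Gram matrix of $S_c$ on the flag functionals. Its rank is $\rho_0(M,c)\le2^n$, and its entries are bounded by $2^{n+n^3}$. A nonzero minor of maximal size therefore has absolute value at most
\[(2^{2n+n^3})^{2^n}\le2^{8^n}<p.\]
Hence $\rho_p(M,c)=\rho_0(M,c)$. For a large prime $q$ we obtain
\begin{align*}
\rho_p(M,b)&=\eta_k(b/p)=\eta_k(c/p)=\rho_p(M,c)\\
&=\rho_0(M,c)=\eta_\C(c/q)=\eta_\C(b/p)=\dim\Phi(\IC(\cL_{b/p})).
\end{align*}
The first line uses Theorem~\ref{thm:hodge} and Proposition~\ref{prop:constant}, and the second uses Proposition~\ref{prop:complex}. The two realizations need not be related.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lusztig}}\label{sec:proof}
We return to the notation of the introduction. The next lemma needs no bound on $p$.

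\begin{lemma}\label{lem:factors}
If $E$ is a coloop-free flat, then every composition factor of $P_E$ is $\IC_F$ for some coloop-free flat $F\supset E$.
\end{lemma}

\begin{proof}
A composition factor has support $V_F$ for some flat $F\supset E$. Restrict to the open set where $f_i\ne0$ for all $i\notin F$. There $P_E$ is, up to shift, a tensor product of two objects. One is the local system spanned by $\prod_{i\notin F}f_i^{b_i/p}$. The other is the pullback from $V/V_F$ of the corresponding sheaf $P'_E$ for $M(F)$.

Pullback along $V\to V/V_F$ preserves simplicity. So the factors with support $V_F$ come from skyscraper factors of $P'_E$, and they are isomorphic to $\IC_F$.

Suppose that $F$ has a coloop $i$. Then $i\notin E$, and $P'_E$ is an external product, one of whose factors is the extension by zero from $\C^\times$ of the local system $x^{b_i/p}$. As $p\nmid b_i$, this factor is simple with full support. Hence $P'_E$ has no skyscraper factor.
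\end{proof}

For a flat $G$, let $\Phi_G$ be the exact functor of generic vanishing cycles on a normal slice to $U_G$. If $E\not\subset G$, it kills $P_E$ and $\IC_E$. If $E\subset G$, the description in the preceding proof shows that these sheaves restrict on the slice to the corresponding sheaves for $M(G)/E$.

For a loopless matroid $M'$ of rank $r'\ge1$, the complement of the arrangement in a generic affine slice has Euler characteristic
\[\sum_{i<r'}(-1)^i\operatorname{rank} A^i(M')=(-1)^{r'-1}\mu^+(M').\]
It follows that $\dim\Phi_G(P_E)=\mu^+(M(G)/E)$. For coloop-free flats $E\subset G$, Lemma~\ref{lem:factors} and~\eqref{eq:char} now give
\begin{equation}\label{eq:system}
\sum_F[P_E:\IC_F]\dim\Phi_G(\IC_F)=\sum_F[\Dc(E):\Lc(F)]\,\rho_p(M(G)/F,b),
\end{equation}
where $F$ runs over the coloop-free flats between $E$ and $G$.

The simplification of $M(G)/F$ has at most $n$ elements. Theorem~\ref{thm:rank} therefore gives $\dim\Phi_G(\IC_F)=\rho_p(M(G)/F,b)$; for $F=G$ both sides are $1$. This matrix is unitriangular, so it can be cancelled from~\eqref{eq:system}, which leaves~\eqref{eq:lusztig}. \qed

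\subsection{Example}
Let $M$ be the graphic matroid of $K_4$. Its coloop-free flats are $\varnothing$, the four triangles $A$, and $I$. Give the three perfect matchings the weights $x,y,z\in\F_p^\times$, with $x+y+z=0$. Then $\Sigma$ consists of all the roots except the singletons, and $\Z^I/\Z\Sigma\cong\Z^2$. By Theorem~\ref{thm:translation}, for each $p\ge5$ the decomposition matrix is independent of $x,y,z$.

The local system is pulled back from $\mathbb P^1$ minus three points by a pencil of conics, and it has first Betti number $1$ on the projectivized complement~\cite{CS}. Normalize its intersection complex to begin in degree $0$. Each of the four triple points has a one-dimensional stalk in degree $1$. So the Euler characteristic is $6-4=2$ on a generic affine slice, and $2-4=-2$ on $\mathbb P^2$.

The intersection Betti numbers on $\mathbb P^2$ are thus $0,1,0,1,0$, and the stalk at the origin has Euler characteristic $-1$. Therefore $\dim\Phi(\IC_\varnothing)=3$. For large $p$ we find
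\[[\Dc(\varnothing):\Lc(A)]=[\Dc(A):\Lc(I)]=1,\qquad[\Dc(\varnothing):\Lc(I)]=3.\]

\section{Connection to Kac--Moody algebras}\label{sec:KM}

\subsection{Discriminantal arrangements}
Let $\gamma_j$ be the simple roots of $\mathfrak g$, with $(\gamma_j,\gamma_j)=2d_j$. Write $\nu=\gamma_{j(1)}+\dots+\gamma_{j(N)}$. Assume that $p$ is odd, exceeds $N$, and divides no $d_j$. Then divided powers play no role in weight $\lambda-\nu$. The two dimensions in Theorem~\ref{thm:KM} are the ranks of the classical and quantum contravariant forms on monomials of weight $-\nu$ in the lowering operators.

These forms are obtained by symmetrizing a multilinear one. Treat $\gamma_{j(1)},\dots,\gamma_{j(N)}$ as $N$ distinct simple roots with the same inner products. Let $\Gamma(v)$ be the Gram matrix of the form of~\cite[Chapter 1]{FS}, with parameter $v$, on the $N!$ multilinear monomials, divided by $(1-v^{-2})^N$. Its entries lie in $\Z[v^{\pm1}]$.

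Consider also the arrangement in $\C^N$ with hyperplanes $t_l=0$ and $t_l=t_m$, and give them the weights
\[b_l=-(\lambda,\gamma_{j(l)}),\qquad b_{lm}=(\gamma_{j(l)},\gamma_{j(m)}).\]
Its matroid is $M(K_{N+1})$. We use three known facts. The results of~\cite{FS} and~\cite{SV} from which they come allow an arbitrary symmetric integer matrix in place of $((\gamma_i,\gamma_j))$.
\begin{enumerate}
\item The matrix $\Gamma(v)$ commutes with the group $\mathfrak S_\nu$ of permutations preserving $l\mapsto j(l)$. Up to invertible factors, the forms in weight $\lambda-\nu$ are the restrictions of $\Gamma(1)$ and $\Gamma(\zeta)$ to the $\mathfrak S_\nu$-invariants~\cite[Chapter 1]{FS}.
\item Up to signs, $\Gamma(1)$ is the matrix of $S_b$ in a $\Z$-basis of $\Fl(M(K_{N+1}))$ \cite[\S6]{SV}. The basis consists of the flags obtained by setting the coordinates to zero one at a time.
\item The rank of $\Gamma(\zeta)$ is $\dim\Phi(\IC(\cL))$, where $\cL$ has monodromy $\zeta^{-2b_H}$ around each hyperplane $H$~\cite{FS}.
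\end{enumerate}

\begin{proposition}\label{prop:transfer}
If~\eqref{eq:rank} holds at the prime $p$ for $M(K_{N+1})$ and all integer weights, then $\dim L_p(\lambda)_{\lambda-\nu}=\dim L_\zeta(\lambda)_{\lambda-\nu}$.
\end{proposition}

\begin{proof}
We have $\cL=\cL_{eb/p}$ for an integer $e$ prime to $p$, and $S_{eb}=e^NS_b$. By (2) and (3), the rank of $\Gamma(\zeta)$ equals the rank of $\Gamma(1)$ modulo $p$. In other words, the rank of $\Gamma(\zeta)$ does not drop modulo $1-\zeta$.

Since $p>N$, the projector onto $\mathfrak S_\nu$-invariants is defined over the local ring $\Z[\zeta]_{(1-\zeta)}$. It splits $\Gamma(\zeta)$ into two blocks. Neither rank can increase on reduction, and their sum is unchanged, so each is unchanged. Now apply (1).
\end{proof}

Theorem~\ref{thm:KM} follows from this proposition and Theorem~\ref{thm:rank}, because $M(K_{N+1})$ is regular and has $N(N+1)/2$ elements.

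\subsection{Proof of Theorem~\ref{thm:explosion}}
Let $\varrho$ be the half sum of the positive roots of $SL_m$. For $p>m$, Soergel~\cite{Soe} expresses the decomposition numbers of Weyl modules among the weights $(p-1)\varrho+w\varrho$, with $w\in\mathfrak S_m$, in terms of sheaves on the flag variety. By~\cite{Wil} and its appendix, there is $c_0>1$ with the following property. For all large $m$, one of these numbers differs from the value predicted by Lusztig at some prime $p>c_0^m$. The predicted values are those of the quantum group~\cite[II.H]{Jan}.

The difference of two such weights has height at most that of $2\varrho$, which is $(m^3-m)/6$. Weyl modules have the same characters in the two settings. So for some $\lambda$, the characters of $L_p(\lambda)$ and $L_\zeta(\lambda)$ differ at a weight $\lambda-\nu$, where $\nu$ has height $N\le(m^3-m)/6$. For large $m$ we have $p>N$. By Proposition~\ref{prop:transfer}, equation~\eqref{eq:rank} fails for $M(K_{N+1})$ and some integer weights $b$.

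Replace each edge $H$ of $K_{N+1}$ by at least two parallel edges, their number being congruent to $b_H$ modulo $p$. Give the resulting graphic matroid $M$ all weights $1$. Its flats are all coloop-free, and neither side of~\eqref{eq:rank} has changed.

If~\eqref{eq:lusztig} held for $M$, we could cancel the decomposition matrix from~\eqref{eq:system}, which is valid for every $p$. This would give $\dim\Phi(\IC_\varnothing)=\rho_p(M,1)$, a contradiction. Taking $m=\lfloor(6r)^{1/3}\rfloor$ proves the theorem. \qed

\medskip
Theorems~\ref{thm:lusztig} and~\ref{thm:explosion} leave a wide gap between the upper and lower bounds, and Theorem~\ref{thm:translation} compares only characters.

\begin{question}
How fast does the largest exceptional prime for regular matroids of rank $r$ grow?
\end{question}

\begin{question}
Are the two algebras in Theorem~\ref{thm:translation} isomorphic?
\end{question}

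\end{document}
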